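\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Lipschitz solutions with a major player]{A short proof of the wellposedness of Lipschitz solutions to mean field games with a major player}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meynard recently proved that the master system of a mean field game with a major player has a unique maximal Lipschitz solution. He also showed that, under a joint monotonicity condition, this solution is global once the volatility of the major player exceeds a threshold, and that in two regimes the threshold does not depend on the horizon. This paper gives a short and self-contained proof of these statements. The local theory comes from one contraction and the global theory from one energy inequality. In both, the martingale integrand of the major player is cut off at a level fixed in advance, and the cut-off is then seen to be inactive. As by-products, blow-up is detected by the Hilbertian lift of the solution alone, and the two regimes become special cases of a single condition.
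\end{abstract}
\maketitle

\section{Introduction}

\subsection{General introduction}
Mean field games \cite{LL07} model the competition between many small players. Following Huang \cite{Huang}, one may add a major player, whose state is felt by the whole crowd. Equilibria are then described by two coupled master equations \cite{LL18}. Classical solutions exist in short time \cite{CCP,MZZ}. Delarue and Mou \cite{DM} obtained equilibria in arbitrary time under Lasry--Lions monotonicity, when the noise of the major player is strong enough.

Meynard \cite{M} adapted to this problem the Lipschitz solutions of Bertucci, Lasry and Lions \cite{BLL}, which require no differentiability of the data. His main existence theorem \cite[Theorem 2.11]{M} provides a maximal solution with a blow-up criterion. He then proves that this solution is global under a joint displacement monotonicity condition and a lower bound on the volatility \cite[Theorems 3.6 and 3.8]{M}. We give a new proof of these three theorems.

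Several of our tools are borrowed. Solving a forward backward system by contraction in short time, and iterating by means of a decoupling field, goes back to Antonelli \cite{Ant} and Delarue \cite{Del}. For mean field systems, this scheme and the role of Lipschitz bounds in $L^2$ are developed in \cite{CCD,CD2}. Cut-offs in the variable $z$ that turn out to be inactive are used, in finite dimension, by Fromm, Imkeller and Pr\"omel \cite{FI,FIP}. The bound of Lemma \ref{lem:Z}, with the idea of testing against Brownian increments, and the energy $V$ of Lemma \ref{lem:energy} come from \cite{M}. That energy builds on \cite{BM1,BM2} and on the monotonicity method of Hu and Peng \cite{HP}. Exponential weights are familiar from monotone systems in infinite horizon \cite{PS}.

\subsection{Setting of the study}
Let $\sigma\geq0$ and $\sigma^0>0$. On an interval $[t,T]$, we consider the system
\begin{equation}\label{eq:system}
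\left\{
\begin{aligned}
dX_s&=-F(X_s,q_s,U_s,\varphi_s,Z_s,m_s)\,ds+\sqrt{2\sigma}\,dB_s,\\
dq_s&=-H_z(q_s,\varphi_s,Z_s,m_s)\,ds+\sqrt{2\sigma^0}\,dW_s,\\
dU_s&=-G(X_s,q_s,U_s,\varphi_s,Z_s,m_s)\,ds+Z^U_s\,d(B,W)_s, & U_T&=g(X_T,q_T,\mu_T),\\
d\varphi_s&=-L(q_s,\varphi_s,Z_s,m_s)\,ds+\sqrt{2\sigma^0}\,Z_s\cdot dW_s, & \varphi_T&=\psi(q_T,\mu_T),
\end{aligned}
\right.
\end{equation}
where $m_s=\cL(X_s,U_s|\cF^0_s)$ and $\mu_s=\cL(X_s|\cF^0_s)$ are conditional laws given the common noise. Here $X,U\in\R^d$ are the state and the adjoint variable of a minor player, while $q\in\R^{d^0}$ and $\varphi\in\R$ are the state and the value of the major player. We also follow a \emph{tagged} minor player, who has no influence on the others:
\begin{equation}\label{eq:tagged}
\left\{
\begin{aligned}
d\bar X_s&=-F(\bar X_s,q_s,\bar U_s,\varphi_s,Z_s,m_s)\,ds+\sqrt{2\sigma}\,dB_s,\\
d\bar U_s&=-G(\bar X_s,q_s,\bar U_s,\varphi_s,Z_s,m_s)\,ds+\bar Z^U_s\,d(B,W)_s, & \bar U_T&=g(\bar X_T,q_T,\mu_T).
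\end{aligned}
\right.
\end{equation}
For a game with Hamiltonians $H$ and $\lambda\varphi+H^0$, these are the characteristics of the master system when
\[
F=D_pH,\qquad G=-D_xH,\qquad H_z=D_zH^0,\qquad L=-\lambda\varphi+z\cdot D_zH^0-H^0.
\]
No such structure is needed below.

\subsection{Main contributions}
In \cite{M}, local existence starts from the short time theory of \cite[Chapter 5]{CD2}. The coefficients are approximated by a sequence of Lipschitz ones, and the limit is taken by means of a uniform a priori estimate and a stability theorem proved by compactness. For global existence, the monotonicity of the solution and the bound on $Z$ depend on each other, so they are propagated together in small steps. A further estimate handles the tagged player, and the uniform threshold is obtained in three separate cases. Three observations let us dispense with these steps.
\begin{enumerate}
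\item[-] The level of the cut-off can be fixed before solving: a constant in short time, an exponential function of time on $[0,T]$. There is then no limit to take, and the monotonicity estimate no longer depends on a bound on $Z$.
\item[-] After a rescaling of the tagged player, a single contraction solves \eqref{eq:system} and \eqref{eq:tagged}, on an interval whose length depends on the terminal condition only through its lift to $L^2$. The tagged player therefore never enters the long time estimates.
\item[-] Strong monotonicity allows the energy to be multiplied by a growing exponential, which acts as an additional discount. All the cases then reduce to the positivity of one quadratic form in two variables.
\end{enumerate}
No result of \cite{M} and no existence theorem for forward backward systems is used. We rely on It\^o calculus, martingale representation and Banach's fixed point theorem.

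\subsection{Organization of the paper}
Section \ref{sec:local} constructs the maximal solution (Theorem \ref{thm:maximal}). Section \ref{sec:global} proves global existence, together with the criterion for a threshold independent of the horizon (Theorem \ref{thm:global}).

\subsection{Notation}
\begin{enumerate}
\item[-] $\cP_2(\R^k)$ is the space of probability measures with finite second moment, endowed with the Wasserstein distance $\cW_2$.
\item[-] $|\cdot|$ is the Euclidean norm, or the operator norm of a matrix, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.
\item[-] On product spaces, Lipschitz constants $\Lip(\cdot)$ refer to the sum of the distances.
\item[-] When two solutions or two sets of arguments are compared, $\Delta$ denotes the difference between the corresponding quantities.
\end{enumerate}

\subsection{Preliminary results}
We use the product setting of \cite[Section 2.1]{CD2}, as does \cite{M}. Two filtered spaces $(\Omega^0,(\cF^0_s),\PP^0)$ and $(\Omega^1,(\cF^1_s),\PP^1)$, satisfying the usual conditions, carry Brownian motions $W$ and $B$ of dimensions $d^0$ and $d$. Their augmented product is $(\Omega,(\cF_s),\PP)$. As is customary, $\cF^1_0$ is atomless, so that initial conditions can have any joint law.

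If $\zeta$ is $\cF_s$-measurable, $\cL(\zeta|\cF^0_s)$ is the law of $\zeta$ on $\Omega^1$ when the coordinate in $\Omega^0$ is frozen. In particular,
\begin{equation}\label{eq:W2}
\big\|\cW_2\big(\cL(\zeta|\cF^0_s),\cL(\zeta'|\cF^0_s)\big)\big\|\leq\|\zeta-\zeta'\|.
\end{equation}
Similarly, an inequality stated for deterministic $q,z$ and plain laws can be applied with this coordinate frozen, and then integrated. It thus holds for $\cF^0_s$-measurable $q,z$ and conditional laws. We use this without further comment.

\begin{definition}
An initial condition $(X_t,q_t,\bar X_t)$ is admissible if it is square integrable and $\cF_t$-measurable, and $q_t$ is $\cF^0_t$-measurable. A strong solution is a progressively measurable solution in which $(q,\varphi,Z)$ is $(\cF^0_s)$-progressive, the integrands $Z,Z^U,\bar Z^U$ belong to $L^2(ds\otimes d\PP)$, and the other processes have a square integrable supremum.
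\end{definition}

\begin{definition}
Let $g:\R^d\times\R^{d^0}\times\cP_2(\R^d)\to\R^d$ and $\psi:\R^{d^0}\times\cP_2(\R^d)\to\R$ be Lipschitz. Their lifted constant $[g,\psi]$ is the best Lipschitz constant, for the $L^2$ norms, of the map
\[
L^2(\Omega;\R^d)\times\R^{d^0}\ni(\xi,q)\longmapsto\big(g(\xi,q,\cL(\xi)),\psi(q,\cL(\xi))\big).
\]
\end{definition}

Clearly $[g,\psi]\leq3(\Lip(g)+\Lip(\psi))$. The following partial converse is known in various forms \cite{CD15,CSS}.

\begin{lemma}\label{lem:lift}
If $[g,\psi]\leq K$, then $\psi$ is $K$-Lipschitz in $q$ and $g$ is $K$-Lipschitz in $x$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, take $\xi$ of law $\mu$ and an independent event of probability $p>0$. Let $\xi^x$ be equal to $x$ on this event and to $\xi$ elsewhere. Comparing the lifts at $\xi^x$ and $\xi^y$ on this event only, we get
\[
\sqrt p\,\big|g(x,q,\cL(\xi^x))-g(y,q,\cL(\xi^y))\big|\leq K\sqrt p\,|x-y|.
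\]
Divide by $\sqrt p$ and let $p\to0$. Both laws tend to $\mu$ in $\cP_2(\R^d)$.
\end{proof}

\section{Lipschitz solutions}\label{sec:local}

\subsection{Notion of solution}
The next definition is \cite[Definition 2.2]{M}, written in terms of the current time $s$ instead of the remaining time $T-s$.

\begin{definition}
A pair of functions $U(s,x,q,\mu)$, $\varphi(s,q,\mu)$ is a Lipschitz solution on $[t_0,T]$ if
\begin{enumerate}
\item[-] it is Lipschitz in $(x,q,\mu)$, uniformly in $s\in[t_0,T]$;
\item[-] for every $t\in[t_0,T]$ and every admissible $(X_t,q_t)$, there is a strong solution of \eqref{eq:system} with $Z$ essentially bounded and, for every $x\in\R^d$, a strong solution of \eqref{eq:tagged} with $\bar X_t=x$, such that for each $s\in[t,T]$, almost surely,
\begin{equation}\label{eq:field}
U_s=U(s,X_s,q_s,\mu_s),\qquad \bar U_s=U(s,\bar X_s,q_s,\mu_s),\qquad\varphi_s=\varphi(s,q_s,\mu_s).
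\end{equation}
\end{enumerate}
These strong solutions are called its characteristics. A Lipschitz solution on $(t_0,T]$ is one on $[t,T]$ for every $t\in(t_0,T]$.
\end{definition}

\begin{hyp}\label{hyp:lip}
\leavevmode
\begin{enumerate}
\item[-] $\sigma^0>0$, and $g,\psi$ are Lipschitz.
\item[-] There is a nondecreasing $\omega:\R_+\to(0,\infty)$ such that, for every $R$, each of $F,G,H_z,L$ is $\omega(R)$-Lipschitz in $(x,q,u,\varphi,z,m)$ on the set $\{|z|\leq R\}$.
\end{enumerate}
The functions $F,G,H_z,L$ may also depend continuously on time, with $\omega$ independent of time.
\end{hyp}

This covers \cite[Hypothesis 2.5]{M}, whose function $C_{coef}+\omega$ plays the role of our $\omega$.

Given a positive continuous function $M$ on $[0,T]$, the system \emph{cut off at level $M$} is obtained by replacing $z$, in $F,G,H_z,L$, with its projection on the closed ball of radius $M(s)$. The new coefficients are globally $\omega(\max M)$-Lipschitz and satisfy Hypothesis \ref{hyp:lip}. The two systems have the same solutions among those with $|Z_s|\leq M(s)$. The next lemma is how we check this bound.

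\begin{lemma}\label{lem:Z}
Under Hypothesis \ref{hyp:lip}, consider a strong solution of \eqref{eq:system} with $Z$ bounded, or a strong solution of a cut-off system. Suppose that $\varphi_s=\varphi(s,q_s,\mu_s)$, where $\varphi(s,\cdot)$ is Lipschitz uniformly in $s$. If $\varphi(s,\cdot)$ is $M(s)$-Lipschitz in $q$ for a continuous function $M$, then $|Z_s|\leq M(s)$, $ds\otimes d\PP$-almost everywhere.
\end{lemma}
\begin{proof}
In both cases the drifts belong to $L^2(ds\otimes d\PP)$. Fix $s<s+h\leq T$ and set $w=W_{s+h}-W_s$. Let $\nu$ be the conditional law of $X_s+\sqrt{2\sigma}(B_{s+h}-B_s)$. It is the convolution of $\mu_s$ with a fixed Gaussian law. Hence the random function
\[
\Psi(y)=\varphi\big(s+h,q_s+\sqrt{2\sigma^0}\,y,\nu\big)
\]
is $\cF^0_s$-measurable, and it is $\sqrt{2\sigma^0}M(s+h)$-Lipschitz. Discarding the drifts of $X,q,\varphi$ on $[s,s+h]$ and using \eqref{eq:W2}, we obtain
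\[
\sqrt{2\sigma^0}\int_s^{s+h}Z_r\cdot dW_r=\Psi(w)-\varphi_s+R_h,\qquad
\|R_h\|\leq C\int_s^{s+h}\big(\|F\|+\|H_z\|+\|L\|\big)\,dr.
\]
By the Cauchy--Schwarz inequality, $\|R_h\|=o(\sqrt h)$. Multiply the identity by $w/h$ and condition on $\cF^0_s$. Gaussian integration by parts gives $\E[\Psi(w)w|\cF^0_s]=h\,\E[\nabla\Psi(w)|\cF^0_s]$, so that
\[
\Big|\E\Big[\frac1h\int_s^{s+h}Z_r\,dr\,\Big|\,\cF^0_s\Big]\Big|\leq M(s+h)+o(1),
\]
where $o(1)$ tends to $0$ in $L^1(\Omega)$. For almost every $s$, the left-hand side tends to $|Z_s|$ in $L^2(\Omega)$, by Lebesgue's differentiation theorem.
\end{proof}

\subsection{Existence and uniqueness}

\begin{lemma}\label{lem:short}
Under Hypothesis \ref{hyp:lip}, for every $K>0$ there is $h=h(K)>0$, depending only on $K,\omega,\sigma^0$, with the following property. Take any horizon $a\in(0,T]$ in place of $T$, and any Lipschitz terminal condition with $[g,\psi]\leq K$. Then there is a Lipschitz solution on $[(a-h)^+,a]$. Moreover, for every $t$ in this interval and every admissible $(X_t,q_t,\bar X_t)$, the system \eqref{eq:system}--\eqref{eq:tagged} has exactly one strong solution with $|Z|\leq K+2$, and it satisfies \eqref{eq:field}.
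\end{lemma}
\begin{proof}
In Steps 1 and 2, the system is cut off at the constant level $K+2$.

\smallskip
\noindent\textit{Step 1: a contraction.}
Choose $\varepsilon\in(0,1]$ with $2\varepsilon\Lip(g)\leq1$, and set
\[
S=(X,q,\varepsilon\bar X),\qquad Y=(U,\varphi,\varepsilon\bar U),\qquad\Theta=(S,Y,Z).
\]
The system \eqref{eq:system}--\eqref{eq:tagged} takes the form
\begin{equation}\label{eq:compact}
S_s=S_t-\int_t^sb(\Theta_r)\,dr+\Sigma_s,\qquad
Y_s=\Gamma(S_a)+\int_s^af(\Theta_r)\,dr-(N_a-N_s).
\end{equation}
Here $\Sigma$ collects the Brownian increments, and $N$ is a stochastic integral whose $\varphi$-component is $\sqrt{2\sigma^0}\int Z\cdot dW$. The maps $b=(F,H_z,\varepsilon\bar F)$, $f=(G,L,\varepsilon\bar G)$ and $\Gamma=(g,\psi,\varepsilon\bar g)$ act on random variables, a bar meaning evaluation at the tagged player. By \eqref{eq:W2},
\[
\|\Delta b\|+\|\Delta f\|\leq\ell\|\Delta\Theta\|,\qquad\ell=36\,\omega(K+2).
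\]
Next, $\|\Delta(g,\psi)\|\leq K\|\Delta(X,q)\|$ by assumption. Lemma \ref{lem:lift} and the choice of $\varepsilon$ give $\|\varepsilon\Delta\bar g\|\leq K\|\varepsilon\Delta\bar X\|+\|\Delta S\|$. Therefore
\[
\|\Delta\Gamma\|\leq(K+1)\|\Delta S\|.
\]
Neither constant involves $\varepsilon$ or $\Lip(g)$.

Given $S_t$ and $\Theta$, call $\hat\Theta$ an \emph{image} of $\Theta$ if it solves \eqref{eq:compact} with terminal condition $\Gamma(\hat S_a)$, but with the drifts $b(\Theta)$ and $f(\Theta)$. Write $\|\Theta\|_*^2=\int_t^a\|\Theta_s\|^2ds$, and suppose that $a-t\leq h\leq1$. For two images, possibly with different initial conditions, put $E=\|\Delta S_t\|+\ell\sqrt h\,\|\Delta\Theta\|_*$. Then
\begin{equation}\label{eq:basic}
\|\Delta\hat S_s\|\leq E,\qquad\|\Delta\hat Y_s\|\leq(K+1)E,\qquad\sqrt{2\sigma^0}\,\|\Delta\hat Z\|_*\leq(K+1)E.
\end{equation}
Indeed, $E\geq\|\Delta S_t\|+\int_t^a(\|\Delta b\|+\|\Delta f\|)\,dr$. This gives the first bound, and shows that $\Xi_s=\Delta\Gamma+\int_s^a\Delta f\,dr$ has norm at most $(K+1)E$. The other two bounds follow, since $\Delta\hat Y_s=\E[\Xi_s|\cF_s]$ and $\Delta(\hat N_a-\hat N_t)=\Xi_t-\E[\Xi_t|\cF_t]$.

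Thus $\|\Delta\hat\Theta\|_*\leq C_0E$, with $C_0=(K+1)(2+(2\sigma^0)^{-1/2})$. We fix $h\leq1$ such that
\[
C_0\ell\sqrt h\leq\frac1{K+2}.
\]
Consider the square integrable processes $\Theta$ that are progressive for the filtration generated by $\cF_t$ and the increments of $(B,W)$, with $(q,\varphi,Z)$ progressive for the one generated by $\cF^0_t$ and the increments of $W$. By martingale representation, each has an image of the same kind. For fixed $S_t$, the map $\Theta\mapsto\hat\Theta$ is a contraction, and its fixed point is a strong solution. The components $(X,q,U,\varphi,Z)$ of the iterates, hence of the solution, do not involve $\bar X_t$.

Any strong solution is its own image. For two of them we get $E\leq\|\Delta S_t\|+E/(K+2)$, that is, $(K+1)E\leq(K+2)\|\Delta S_t\|$. By \eqref{eq:basic}, strong solutions are unique and
\begin{equation}\label{eq:stab}
\|\Delta Y_t\|\leq(K+2)\|\Delta S_t\|.
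\end{equation}

\smallskip
\noindent\textit{Step 2: the decoupling field.}
Fix $(t,x,q,\mu)$ and run the iteration, from $\Theta=0$, on the canonical space: $\Omega^0$ is a Wiener space, and $\Omega^1$ is the product of $(\R^d,\mu)$ with a Wiener space. Take for $X_t$ the coordinate in $\R^d$, and $(q_t,\bar X_t)=(q,x)$. By induction, the iterates of $(q,\varphi,Z,m,\bar X,\bar U)$ are functions of the Brownian increments alone. So $\bar U_t$ and $\varphi_t$ are constants, which we name $U(t,x,q,\mu)$ and $\varphi(t,q,\mu)$.

Return to $\Omega$, and let $\xi\in L^2(\cF^1_t)$ have law $\mu$. Composition with $(W-W_t,\xi,B-B_t)$ turns the canonical solution into the solution issued from $(\xi,q,x)$. For these initial conditions, therefore,
\begin{equation}\label{eq:initial}
\bar U_t=U(t,\bar X_t,q_t,\mu_t),\qquad\varphi_t=\varphi(t,q_t,\mu_t).
\end{equation}
Applying \eqref{eq:stab} to an optimal coupling $(\xi,\xi')$, we see that $U$ and $\varphi$ are Lipschitz uniformly in $t$, and that $\varphi$ is $(K+2)$-Lipschitz in $q$.

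Solutions can be pasted along a finite $\cF^0_t$-measurable partition. For a given $(X_t,q_t)$, tagged players can also be pasted along a finite $\cF_t$-measurable partition. Both operations preserve \eqref{eq:initial}, and the initial conditions they produce are dense in $L^2$ among the admissible ones. By \eqref{eq:W2} and \eqref{eq:stab}, both sides of \eqref{eq:initial} are continuous in $L^2$. Hence \eqref{eq:initial} holds for all admissible initial conditions.

Applied to the restriction of a solution to $[s,a]$, this gives the last two identities of \eqref{eq:field}. The first one is the case $\bar X_t=X_t$, in which $(\bar X,\bar U)=(X,U)$ by uniqueness.

\smallskip
\noindent\textit{Step 3: the cut-off is inactive.}
Lemma \ref{lem:Z} gives $|Z|\leq K+2$. The solutions we have built thus solve the original system. Conversely, a solution of the original system with $|Z|\leq K+2$ solves the cut-off one, so it is one of them.
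\end{proof}

\begin{thm}\label{thm:maximal}
Under Hypothesis \ref{hyp:lip}, there is a Lipschitz solution $(U,\varphi)$ on an interval $I$ of which every Lipschitz solution is a restriction. Moreover, either
\begin{enumerate}
\item[-] $I=[0,T]$, or
\item[-] $I=(t_*,T]$ for some $t_*\in[0,T)$, and $[U(t,\cdot),\varphi(t,\cdot)]\to+\infty$ as $t\downarrow t_*$.
\end{enumerate}
In the second case, the Lipschitz constant of $(U,\varphi)(t,\cdot)$ also tends to $+\infty$.
\end{thm}
\begin{proof}
\noindent\textit{Step 1: uniqueness.}
Consider a Lipschitz solution on $[t_0,T]$, and let $K$ bound its lifted constants. By Lemmas \ref{lem:lift} and \ref{lem:Z}, its characteristics satisfy $|Z|\leq K$. When stopped at a time $a$, they solve the system with horizon $a$ and terminal condition $(U,\varphi)(a,\cdot)$. So on $[a-h(K),a]\cap[t_0,T]$, the solution is the one given by Lemma \ref{lem:short}. By backward induction from $a=T$, two Lipschitz solutions agree wherever both are defined. Concatenating the characteristics given by Lemma \ref{lem:short}, we also see that the tagged player may start from any admissible $\bar X_t$.

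\smallskip
\noindent\textit{Step 2: extension.}
Suppose that a Lipschitz solution is known on $[a,T]$, with lifted constant at most $K$ at time $a>0$. The case $a=T$ is allowed. Lemma \ref{lem:short} with terminal condition $(U,\varphi)(a,\cdot)$ extends it to $[(a-h(K))^+,T]$. Indeed, a characteristic on $[t,a]$ can be continued by the one issued from $(X_a,q_a,\bar X_a)$, and the backward components match at time $a$ by \eqref{eq:field}.

Let $I$ be the union of the intervals $[t_0,T]$ that carry a Lipschitz solution, and let $t_*=\inf I$. Then $t_*<T$, and by Step 1 these solutions define a single one on $I$. If $t_*\in I$, or if the lifted constant does not tend to $+\infty$ at $t_*$, there are $K$ and $a\in I\setminus\{0\}$ such that $a-t_*<h(K)$ and $[U(a,\cdot),\varphi(a,\cdot)]\leq K$. Then $(a-h(K))^+\in I$, which forces $I=[0,T]$.
\end{proof}

\begin{remark}
With $T_c=T-\inf I$, this contains the four assertions of \cite[Theorem 2.11]{M}: local existence, maximality, blow-up when $T_c<T$, and existence on the closed interval when the Lipschitz constant stays bounded.
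\end{remark}

\section{Global wellposedness under Hilbertian monotonicity}\label{sec:global}

\subsection{An energy inequality}
The following assumptions cover Hypotheses 3.1 and 3.3 of \cite{M}. See Remark \ref{rem:sign} for the sign of $\lambda$.

\begin{hyp}\label{hyp:coef}
Hypothesis \ref{hyp:lip} holds with coefficients independent of time, and $F,G,H_z$ do not depend on $\varphi$. Moreover $L=-\lambda\varphi+L_0(q,z,m)$ with $\lambda\in\R$, and there are $C_H\geq0$ and $\delta\in[0,1]$ such that
\[
|L_0(q,z,m)-L_0(q',z,m')|\leq C_H(1+|z|^\delta)\big(|q-q'|+\cW_2(m,m')\big).
\]
\end{hyp}

\begin{hyp}\label{hyp:mono}
There are a symmetric matrix $A$ and constants $\beta_0,\kappa>0$ such that the following holds for all square integrable $(X,U),(X',U')$ and all $q,q',z\in\R^{d^0}$:
\begin{align}
\E[\Delta g\cdot\Delta X]+\tfrac12\Delta q\cdot A\Delta q&\geq\beta_0|\Delta\psi|^2,\label{eq:monoT}\\
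\E[\Delta G\cdot\Delta X+\Delta F\cdot\Delta U]+\Delta q\cdot A\Delta H_z&\geq\kappa\big(\|\Delta X\|^2+\|\Delta U\|^2+|\Delta q|^2\big).\label{eq:mono}
\end{align}
Here the coefficients are evaluated at $(X,q,U,z)$ and at $(X',q',U',z)$, with the same $z$ and the corresponding laws.
\end{hyp}

By \eqref{eq:mono}, $A\neq0$. We set
\[
\alpha=|A|,\qquad\theta=\frac{\kappa}{\max(1,\alpha)}.
\]
We then choose $M_0\geq\sqrt{\alpha/(2\beta_0)}$ and $\rho\geq0$, independently of $T$, such that
\begin{equation}\label{eq:choice}
k^2<\kappa\Big(\lambda+\rho+\frac\theta2\Big),\qquad\text{where}\quad k=\sqrt\alpha\,C_H\,\frac{1+M_0^\delta}{M_0}.
\end{equation}
This is always possible, by taking $\rho$ large. The level of the cut-off and the weight of $\varphi$ in the energy will be
\[
M(s)=M_0e^{\rho(T-s)},\qquad\beta(s)=\frac{\alpha}{2M(s)^2}.
\]
Note that $\beta'=2\rho\beta$ and $\beta(0)\leq\beta(s)\leq\beta_0$.

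\begin{lemma}\label{lem:energy}
Under Hypotheses \ref{hyp:coef} and \ref{hyp:mono}, there is a threshold $\sigma^0_T$, which depends on $T$ only through $M(0)$, with the following property. If $\sigma^0>\sigma^0_T$, there is $c>0$ such that, for every $t\in[0,T]$, any two strong solutions on $[t,T]$ of \eqref{eq:system} cut off at level $M$ satisfy
\begin{equation}\label{eq:energy}
\beta(t)\|\Delta\varphi_t\|^2+c\int_t^T\|\Delta(X,q,U,\varphi,Z)_s\|^2ds\leq\E\big[\Delta X_t\cdot\Delta U_t+\tfrac12\Delta q_t\cdot A\Delta q_t\big].
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell=\omega(M(0))$, and consider the functions of time
\begin{gather*}
D=\|\Delta(X,q,U)\|,\qquad\Phi=\sqrt\beta\,\|\Delta\varphi\|,\qquad\Lambda=\|\Delta Z\|,\\
P=\E\big[\Delta X\cdot\Delta U+\tfrac12\Delta q\cdot A\Delta q\big],\qquad V=P-\Phi^2.
\end{gather*}
The definition of $\theta$ gives $\theta P\leq\frac\kappa2D^2$, and \eqref{eq:monoT} gives $V(T)\geq0$.

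The differences $\Delta X$ and $\Delta q$ have no martingale part. We apply It\^o's formula, then \eqref{eq:mono} with the value of $z$ of the first solution, and finally the Lipschitz bound in $z$. For almost every time,
\[
-P'=\E[\Delta G\cdot\Delta X+\Delta F\cdot\Delta U+\Delta q\cdot A\Delta H_z]\geq\kappa D^2-(2+\alpha)\ell D\Lambda.
\]
Because of the cut-off, $\|\Delta L_0\|\leq\sqrt2\,C_H(1+M^\delta)D+\ell\Lambda$. Since $M\geq M_0$ and $\delta\leq1$, we have $\sqrt{2\beta}\,C_H(1+M^\delta)\leq k$. It\^o's formula for $|\Delta\varphi|^2$ therefore gives
\begin{align*}
(\Phi^2)'&=2(\lambda+\rho)\Phi^2-2\beta\,\E[\Delta\varphi\,\Delta L_0]+2\sigma^0\beta\Lambda^2\\
&\geq2(\lambda+\rho)\Phi^2-2kD\Phi-2\sqrt{\beta_0}\,\ell\,\Phi\Lambda+2\sigma^0\beta(0)\Lambda^2.
\end{align*}
Adding these inequalities and setting $c_1=(2+\alpha+2\sqrt{\beta_0})\ell$, we find
\[
-V'-\theta V\geq\Big(\frac\kappa2D^2-2kD\Phi+(2\lambda+2\rho+\theta)\Phi^2\Big)-c_1\Lambda\sqrt{D^2+\Phi^2}+2\sigma^0\beta(0)\Lambda^2.
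\]
Condition \eqref{eq:choice} says exactly that the quadratic form in parentheses is positive definite. Let $2\eta$ be its smallest eigenvalue, which does not depend on $T$. By Young's inequality,
\[
-V'-\theta V\geq\eta(D^2+\Phi^2)+\Big(2\sigma^0\beta(0)-\frac{c_1^2}{4\eta}\Big)\Lambda^2.
\]
The last coefficient is positive as soon as $\sigma^0$ exceeds
\begin{equation}\label{eq:threshold}
\sigma^0_T=\frac{(2+\alpha+2\sqrt{\beta_0})^2}{4\alpha\eta}\,M(0)^2\,\omega(M(0))^2.
\end{equation}
Multiplying by $e^{\theta(s-t)}\geq1$ and integrating over $[t,T]$ yields \eqref{eq:energy}.
\end{proof}

\subsection{Existence on intervals of arbitrary length}

\begin{thm}\label{thm:global}
Assume Hypotheses \ref{hyp:coef} and \ref{hyp:mono}.
\begin{enumerate}
\item[(i)] For every $T>0$ there is $\sigma^0_T$, depending only on $T,\kappa,\beta_0,|A|,C_H,\delta,\lambda,\omega$, such that for every $\sigma^0>\sigma^0_T$ there is a unique Lipschitz solution on $[0,T]$.
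\item[(ii)] The threshold can be chosen independent of $T$ if
\begin{equation}\label{eq:uniform}
\kappa\lambda+\frac{\kappa^2}{2\max(1,|A|)}>
\begin{cases}0&\text{when }\delta<1,\\ |A|\,C_H^2&\text{when }\delta=1.\end{cases}
\end{equation}
In particular, this is so if $\lambda\geq0$ and $\delta<1$, or if $\lambda\geq\gamma^*/2$ with $\gamma^*=2C_H^2(|A|+\beta_0)/\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\sigma^0$ exceed \eqref{eq:threshold}. Theorem \ref{thm:maximal}, applied to the system cut off at level $M$, gives a maximal solution $(U,\varphi)$ on an interval $I$. For $t\in I$, we compare its characteristics issued from $(\xi,q)$ and $(\xi',q')$, where $\xi,\xi'\in L^2(\cF^1_t)$ and $q,q'\in\R^{d^0}$.

\smallskip
\noindent\textit{Step 1: there is no blow-up.}
Set
\[
n=\|\Delta(X,q)_t\|,\qquad y=\|\Delta(U,\varphi)_t\|,\qquad J^2=\int_t^T\|\Delta(X,q,U,\varphi,Z)_s\|^2ds.
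\]
Below, $C$ denotes constants independent of $t$ and of the initial conditions. The cut-off coefficients are Lipschitz, so the forward equations give $\|\Delta(X,q)_T\|\leq n+CJ$. Conditioning the backward equations on $\cF_t$ then gives $y\leq C(n+J)$. On the other hand, \eqref{eq:energy} gives $cJ^2\leq ny+\frac\alpha2n^2$. Hence $y^2\leq C(n^2+ny)$, and so $y\leq Cn$. By \eqref{eq:field}, this means that $[U(t,\cdot),\varphi(t,\cdot)]\leq C$ on $I$. Thus $I=[0,T]$.

\smallskip
\noindent\textit{Step 2: the cut-off is inactive.}
For $\xi=\xi'$ of law $\mu$, inequality \eqref{eq:energy} yields
\[
\beta(t)\,|\varphi(t,q,\mu)-\varphi(t,q',\mu)|^2\leq\frac\alpha2|q-q'|^2.
\]
In other words, $\varphi(t,\cdot)$ is $M(t)$-Lipschitz in $q$. By Lemma \ref{lem:Z}, every characteristic satisfies $|Z_s|\leq M(s)$. So $(U,\varphi)$ is a Lipschitz solution of the original system, and it is unique by Theorem \ref{thm:maximal}. This proves (i).

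\smallskip
\noindent\textit{Step 3: dependence on the horizon.}
As $M_0\to\infty$, $k^2$ tends to the right-hand side of \eqref{eq:uniform}, whose left-hand side is $\kappa(\lambda+\theta/2)$. Under \eqref{eq:uniform}, we can therefore satisfy \eqref{eq:choice} with $\rho=0$. Then $M(0)=M_0$, and \eqref{eq:threshold} does not depend on $T$. The two particular cases satisfy \eqref{eq:uniform}, the second because $\lambda\geq\gamma^*/2$ implies $\kappa\lambda\geq|A|C_H^2$.
\end{proof}

\begin{remark}\label{rem:sign}
Part (i) is \cite[Theorem 3.6]{M}, and the two particular cases in (ii) form \cite[Theorem 3.8]{M}. The thresholds computed there also involve $|A|$. The system displayed in \cite{M} has $+\lambda\varphi$ in the driver. However, the master equation of that paper, the It\^o computation in the proof of its Theorem 3.6, and its Remark 3.9 all treat $\lambda$ as a discount rate. This corresponds to $-\lambda\varphi$, which is our convention. The choice matters only in (ii), since (i) allows either sign.
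\end{remark}

\section{Perspectives}
Condition \eqref{eq:uniform} also covers small negative values of $\lambda$. For $\lambda=0$ and $\delta=1$, it makes explicit the lower bound on $\kappa$ alluded to in \cite[Example 3.10]{M}. We do not know whether a threshold independent of the horizon exists when $\lambda=0$, $\delta=1$ and $\kappa$ is small. We have not revisited the other parts of \cite{M}, namely the stability theorem, the link with Nash equilibria, the variant for games of controls and the extragradient scheme.

\end{document}
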